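# A short proof that the energy of pluriharmonic maps is subharmonic in polarized families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang proved that the energy of a smooth family of pluriharmonic maps, from a polarized family of compact Kähler manifolds to a manifold of nonpositive complexified sectional curvature, is subharmonic. We give a short, self-contained proof that puts no metric on the total space. It uses linear algebra, the Leibniz rule, and the theorems of Ehresmann and Stokes. The same argument shows that the reciprocal of the energy is superharmonic, and it applies to balanced metrics.

## 1. The theorem and what is new

Let $\pi:\mathcal X\to\Delta$ be a proper holomorphic submersion onto the unit disc, with connected fibres $M_t$ of dimension $n\ge1$. A *polarization* is a section of $R^2\pi_*\mathbb R$ whose value at each $t$ is a Kähler class. Choose any Kähler form $\omega_t$ in that class. No regularity of $\omega_t$ in $t$ is needed.

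Let $N$ be a Riemannian manifold. Extend its metric $\langle\,,\rangle$ and its curvature $R(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$ complex multilinearly, and write $|Y|^2=\langle Y,\bar Y\rangle$. The *complexified sectional curvature* is
$$K(Y,Z)=\langle R(Y,Z)\bar Z,\bar Y\rangle,\qquad Y,Z\in T_pN\otimes\mathbb C .$$

**Theorem** (Huang [Hu, Theorem 2]). *Suppose that $\pi$ is polarized and that $K\le0$. Let $f:\mathcal X\to N$ be a smooth map whose restrictions $\phi_t=f|_{M_t}$ are pluriharmonic. Then*
$$E(t)=\frac12\int_{M_t}|d\phi_t|^2\,d\mathrm{vol}_t,\qquad d\mathrm{vol}_t=\omega_t^n/n!,$$
*is a smooth subharmonic function on $\Delta$.*

### Earlier proofs

For families of Riemann surfaces the theorem is due to Toledo [To], following a suggestion of Gromov and extending work of Tromba [Tr]. Kim, Wan and Zhang [KWZ] reproved it by fibre integration and showed that $1/E$ is superharmonic in that case. Hitchin [Hi] recently derived a variant for Higgs bundles on curves. Canonically polarized and Kähler–Einstein fibres are treated in [SV] and [CSYZ, §5].

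The only proof of the general statement known to me is Huang's. It integrates Siu's $\partial\bar\partial$-Bochner identity [Si, Sa] over the fibres, and to obtain a sign it uses four further ingredients:

1. the existence, locally over the base, of a Kähler form on $\mathcal X$ representing the polarization, quoted from work of Fujiki (see [F, FS]);
2. the formula of Ohnita and Valli [OV] for the contraction of Siu's identity with that form;
3. their lemma on the vanishing of curvature along a pluriharmonic map;
4. a computation with the horizontal lift of $\partial/\partial t$, in which the integrand is expanded into six terms, four of them vanish or cancel, and the volume form of $\mathcal X$ is factored.

### What is new

We keep fibre integration and Siu's identity, which we derive in two lines. **None of the ingredients 1–4 is used.** Two observations from linear algebra replace them. Let $\varepsilon$ be the energy form of $f$, defined below.

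* The fibres have codimension one, so every complex 2-plane contains a line tangent to a fibre. This removes the only indefinite term in Siu's identity. Hence $i\partial\bar\partial\varepsilon$ is itself a weakly positive form, before any metric is chosen (Lemma 1). This replaces 2–4.
* A weakly positive $(2,2)$-form that vanishes on the fibres is divisible by $dt\wedge d\bar t$, by Cauchy–Schwarz. As a result, the 2-forms to be integrated are closed on the fibres, and only the de Rham class of the polarization matters (Lemma 2). This removes 1.

Section 2 is the complete proof. Section 3 records two strengthenings that come with it.

## 2. The proof

We write $t$ also for the function $\pi$ on $\mathcal X$, and call a vector *vertical* if $dt$ and $d\bar t$ annihilate it. A form $\alpha$ *vanishes on the fibres* if its pullback to each $M_t$ is zero. In holomorphic coordinates $(z^1,\dots,z^n,t)$ this says that each monomial of $\alpha$ contains $dt$ or $d\bar t$. Equivalently, $dt\wedge d\bar t\wedge\alpha=0$. We say that $\alpha$ is *closed on the fibres* if $d\alpha$ vanishes on them.

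A $(2,2)$-form $S$ is *weakly positive* if $S(v,w,\bar v,\bar w)\ge0$ for all $(1,0)$-vectors $v,w$ at each point.

For a 2-form $\alpha$ and a unitary frame $e_1,\dots,e_n$ of $T^{1,0}M_t$, put $\operatorname{tr}\alpha=-i\sum_j\alpha(e_j,\bar e_j)$. Then on $M_t$
$$\alpha\wedge\frac{\omega_t^{n-1}}{(n-1)!}=\operatorname{tr}\alpha\;d\mathrm{vol}_t. \tag{1}$$

Split $df=\partial f+\bar\partial f$ by type. The *energy form* [Si, OV] is the real $(1,1)$-form
$$\varepsilon=i\langle\partial f\wedge\bar\partial f\rangle .$$
It satisfies $\operatorname{tr}\varepsilon=\sum_j|f_*e_j|^2=\frac12|d\phi_t|^2$. The theorem is therefore the combination of the next two lemmas.

**Lemma 1.** *Under the hypotheses of the theorem, $\varepsilon$ is closed on the fibres and $S=i\partial\bar\partial\varepsilon$ is weakly positive.*

*Proof.* Let $D$ be the exterior covariant derivative on forms with values in $f^*TN\otimes\mathbb C$. The connection is torsion free, so $D\,df=0$. Put
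$$B=D\bar\partial f=-D\partial f .$$
The two expressions show that $B$ has type $(1,1)$ and that $\bar B=-B$, that is, $B(w,\bar v)=\overline{B(v,\bar w)}$. Pluriharmonicity of the $\phi_t$ means that $B$ vanishes on the fibres.

By the Leibniz rule, $d\varepsilon=-i\langle B\wedge df\rangle$, which vanishes on the fibres. Taking the $(1,2)$-part and applying $d$ gives Siu's identity:
$$i\bar\partial\varepsilon=\langle B\wedge\bar\partial f\rangle,\qquad S=\langle B\wedge B\rangle+\langle D^2\bar\partial f\wedge\bar\partial f\rangle. \tag{2}$$
Let $v,w$ be $(1,0)$-vectors. Since $D^2=f^*R$ and $\bar\partial f$ annihilates $v$ and $w$,
$$S(v,w,\bar v,\bar w)=2|B(v,\bar w)|^2-2\langle B(v,\bar v),B(w,\bar w)\rangle-2K(f_*v,f_*w). \tag{3}$$
The left side is unchanged if we swap $v$ and $w$, or add a multiple of $w$ to $v$. So we may assume that $dt(v)=0$. Then $B(v,\bar v)=0$, and the two remaining terms are nonnegative. ∎

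The second lemma does not involve maps.

**Lemma 2.** *Let $\varepsilon$ be any smooth real $(1,1)$-form on a polarized family $\mathcal X$. Suppose that $\varepsilon$ is closed on the fibres and that $S=i\partial\bar\partial\varepsilon$ is weakly positive. Then $E(t)=\int_{M_t}\operatorname{tr}\varepsilon\;d\mathrm{vol}_t$ is smooth and subharmonic.*

*Proof.* **Step 1: dividing by $dt\wedge d\bar t$.** Restriction to a fibre preserves types, so $\bar\partial\varepsilon$ vanishes on the fibres. Hence so does $S=i\,d\bar\partial\varepsilon$.

Fix a vertical $(1,0)$-vector $v$. The Hermitian form $q(w,u)=S(v,w,\bar v,\bar u)$ is semipositive, and $q(u,u)=0$ for vertical $u$. By Cauchy–Schwarz, $q(w,u)=0$ as soon as one of $w,u$ is vertical. Polarizing in $v$, we find that $S$ vanishes whenever three of its arguments are vertical. So each monomial of $S$ contains both $dt$ and $d\bar t$.

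Using a partition of unity we can therefore write
$$\bar\partial\varepsilon=dt\wedge a+d\bar t\wedge b,\qquad \partial\bar\partial\varepsilon=dt\wedge d\bar t\wedge\theta, \tag{4}$$
where $a$ has type $(0,2)$ and $b,\theta$ have type $(1,1)$. For any $(1,0)$-vector $\xi$ with $dt(\xi)=1$,
$$\operatorname{tr}a=0,\qquad \operatorname{tr}\theta=\sum_jS(e_j,\xi,\bar e_j,\bar\xi)\ge0. \tag{5}$$
Applying $d$ to the first equation in (4) gives
$$dt\wedge d\bar t\wedge\theta=-dt\wedge da-d\bar t\wedge db .$$
Wedging this with $d\bar t$, wedging it with $dt$, and applying $d$ to it show, respectively, that $a$, $b$ and $\theta$ are closed on the fibres.

**Step 2: integrating.** By Ehresmann's theorem, $\mathcal X$ is diffeomorphic over $\Delta$ to $M_0\times\Delta$. Let $\mu$ be the pullback of $\omega_0^{n-1}/(n-1)!$ from the first factor. It is a closed real form, not necessarily of pure type. Since the polarization is locally constant, $\mu|_{M_t}$ is cohomologous to $\omega_t^{n-1}/(n-1)!$ for every $t$.

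For a form $\alpha$ on $\mathcal X$, let $P\alpha=\pi_*(\alpha\wedge\mu)$ be the integral over the fibres. The operator $P$ is real and commutes with multiplication by $dt$ and $d\bar t$. It commutes with $d$, by differentiation under the integral sign and Stokes' theorem. If a 2-form $\alpha$ is closed on the fibres, then Stokes' theorem and (1) give
$$(P\alpha)(t)=\int_{M_t}\operatorname{tr}\alpha\;d\mathrm{vol}_t. \tag{6}$$
Thus $E=P\varepsilon$ is smooth, and (5) gives $Pa=0$ and $P\theta\ge0$.

It follows that $P\bar\partial\varepsilon=(Pb)\,d\bar t$ has type $(0,1)$. Since $dE=P\,d\varepsilon=P\bar\partial\varepsilon+\overline{P\bar\partial\varepsilon}$, we get $\bar\partial E=P\bar\partial\varepsilon$. Applying $d$ once more,
$$\partial\bar\partial E=P\,\partial\bar\partial\varepsilon=(P\theta)\,dt\wedge d\bar t .$$
So $E_{t\bar t}=P\theta\ge0$. ∎

This completes the proof of the theorem.

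**Remark.** If one grants, as in [Hu], a Kähler form $\Omega$ on $\mathcal X$ representing the polarization, then Lemma 1 alone suffices. Indeed $i\partial\bar\partial E=\pi_*(S\wedge\Omega^{n-1})/(n-1)!$, and the integrand is nonnegative because $S$ is weakly positive. Lemma 2 serves only to avoid that existence theorem.

## 3. Two by-products

The proof also gives the variation formulas, with an arbitrary lift of $\partial/\partial t$.

**Corollary.** *Under the hypotheses of the theorem, let $\xi$ be any smooth $(1,0)$-vector field along $M_t$ with $dt(\xi)=1$. Then*
$$E_{\bar t}=\int_{M_t}\sum_j\big\langle B(e_j,\bar\xi),f_*\bar e_j\big\rangle\,d\mathrm{vol}_t, \tag{7}$$
$$E_{t\bar t}=2\int_{M_t}\sum_j\Big(|B(e_j,\bar\xi)|^2-K(f_*e_j,f_*\xi)\Big)\,d\mathrm{vol}_t. \tag{8}$$
*Consequently $E\,E_{t\bar t}\ge2|E_{\bar t}|^2$. Where $E>0$, the function $1/E$ is superharmonic and $\log E$ is subharmonic.*

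*Proof.* We showed that $E_{\bar t}=Pb$ and $E_{t\bar t}=P\theta$, and (6) applies to both. By (4), (2) and $B(e_j,\bar e_j)=0$,
$$b(e_j,\bar e_j)=\bar\partial\varepsilon(\bar\xi,e_j,\bar e_j)=i\big\langle B(e_j,\bar\xi),f_*\bar e_j\big\rangle .$$
This gives (7). Formula (8) follows from (5) and (3). By Cauchy–Schwarz and $K\le0$,
$$|E_{\bar t}|^2\le E\int_{M_t}\sum_j|B(e_j,\bar\xi)|^2\,d\mathrm{vol}_t\le\tfrac12E\,E_{t\bar t}.$$
Finally, $(1/E)_{t\bar t}=(2|E_{\bar t}|^2-EE_{t\bar t})/E^3$ and $(\log E)_{t\bar t}=(EE_{t\bar t}-|E_{\bar t}|^2)/E^2$. ∎

When $\xi$ is the horizontal lift for a Kähler form on $\mathcal X$, formula (8) is Huang's formula [Hu, (3.3)]. The statement about $1/E$ extends the theorem of [KWZ] from curves to all polarized families.

The constant 2 is sharp. On $\mathbb C/(\mathbb Z+\tau\mathbb Z)$, the map $z\mapsto\operatorname{Im}z/\operatorname{Im}\tau\in\mathbb R/\mathbb Z$ has energy $E=1/(2\operatorname{Im}\tau)$, so $1/E$ is harmonic.

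**Balanced fibres.** We never used $d\omega_t=0$ itself. We used only that $\omega_t$ is a positive $(1,1)$-form and that $\omega_t^{n-1}$ is closed, with locally constant de Rham class. The theorem and the corollary therefore hold, with the same proofs, for balanced Hermitian metrics $\omega_t$ with $[\omega_t^{n-1}]$ locally constant. In that setting the total space need not carry any Kähler form.
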